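% Claude. Autonomous unpublished manuscript
\magnification=\magstep1
\documentstyle{amsppt}
\define\ord{\operatorname{ord}}
\define\mult{\operatorname{mult}}
\define\depth{\operatorname{depth}}
\define\Tor{\operatorname{Tor}}
\define\Ext{\operatorname{Ext}}
\define\RHom{\operatorname{RHom}}
\define\lct{\operatorname{lct}}

\topmatter
\title
Canonical singularities and morphisms of finite Tor-dimension
\endtitle

\abstract
We prove, with no $\Bbb Q$-Cartier hypothesis, that canonical singularities descend along Cohen--Macaulay morphisms of finite Tor-dimension, with a sharp gain in the discrepancies and with base change for all pluricanonical sheaves.
\endabstract
\endtopmatter

\document

\head 1. Introduction
\endhead

Kawamata [K1] showed that a variety is canonical near any Cartier divisor which is itself canonical. This is why canonical singularities are stable under deformation. The embedding of a Cartier divisor is the simplest morphism $f: (Y,y) \to (X,x)$ of {\it finite Tor-dimension}, that is, one for which $\Cal O_{Y,y}$ has finite flat dimension over $\Cal O_{X,x}$. Other examples are flat morphisms with arbitrary fibers, and embeddings defined by determinantal or Pfaffian ideals of the expected grade. The regular, Gorenstein and Cohen--Macaulay properties pass from $Y$ to $X$ along all such morphisms (cf. [AFH]). We extend Kawamata's theorem to this setting:

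\proclaim{Main Theorem}
Let $f: (Y,y) \to (X,x)$ be a morphism of finite Tor-dimension between germs of complex varieties of positive dimension. Assume that $Y$ has only canonical singularities, and that $Y$, or more generally $f$, is Cohen--Macaulay. None of $K_X$, $K_Y$ and $f^*K_X$ is assumed to be $\Bbb Q$-Cartier. Then the following hold.

(1) $X$ is normal and has only canonical singularities. They are terminal if those of $Y$ are terminal.

(2) Every prime divisor $E$ over $X$ with center $x$ satisfies
$$
a(E;X) \ge (\dim X - \dim Y)\ord_E(\frak m_x).
$$

(3) For all positive integers $m$ and $i$, we have
$$
f^*\Cal O_X(mK_X) \simeq \Cal O_Y(mf^*K_X), \qquad
\Tor_i^{\Cal O_X}(\Cal O_X(mK_X), \Cal O_Y) = 0.
$$
In particular, $mK_X$ is Cartier if and only if $mf^*K_X$ is Cartier.
\endproclaim

We use the definitions of de Fernex and Hacon [dFH, \S 8]. The {\it discrepancy} of a prime divisor $E$ over a normal affine variety $X$ is
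$$
a(E;X) = \inf\left\{ \frac{\ord_E(\sigma)}m \ ;\ m > 0,\
0 \ne \sigma \in H^0(X, mK_X) \right\},
$$
where $\sigma$ is regarded as a rational $m$-canonical form on a model containing $E$. The variety is {\it canonical} if all discrepancies are nonnegative, that is, if all pluricanonical forms extend to a resolution. It is {\it terminal} if the discrepancies of exceptional divisors are positive. When $K_X$ is $\Bbb Q$-Cartier these are Reid's notions, and they imply the Cohen--Macaulay property.

The morphism $f$ is called {\it Cohen--Macaulay} if $\dim - \depth$ takes the same value on $\Cal O_{Y,y}$ and $\Cal O_{X,x}$. This is automatic if $Y$ is Cohen--Macaulay or is a Cartier divisor on $X$. The class $f^*K_X$ is defined because $f$ maps smooth points to smooth points (cf. [SS]).

The bound in (2) is attained for all $\dim X \ge \dim Y$. Indeed, let $X$ be the cone over a smooth hypersurface of degree $d$, let $Y$ be a general linear section of dimension $d$ through the vertex, and blow up the vertex. Theorem 5 is a more precise estimate for pairs, which also covers log terminal singularities.

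Suppose that $Y$ is canonical in Reid's sense. If $Y$ is a Cartier divisor, then $f^*K_X \sim K_Y$, and (1) and (3) give the theorem of [K1], including the fact that $K_X$ is $\Bbb Q$-Cartier. We also prove that $K_X$ is $\Bbb Q$-Cartier if $f$ is flat, if $Y$ is $\Bbb Q$-factorial, if $\dim Y \le 3$, or if $Y$ is a complete intersection in a quasi-homogeneous singularity (Theorem 8). We have not been able to decide whether this last conclusion holds in all the remaining cases.

For Cartier divisors, the terminal case is due to Nakayama [N] (see also [K2]), and the $\Bbb Q$-Cartier hypothesis in the canonical case was removed in [dFH]. Log terminal analogues are in [ST]. For a log terminal Cartier divisor on a $\Bbb Q$-Gorenstein variety, [GNS] derives precise inversion of adjunction from the lower semicontinuity of minimal log discrepancies, for which see [L]. These results extend to regular sequences by induction. No such induction is available for a subvariety with a finite free resolution, and such resolutions over singular rings can behave very differently from Koszul complexes ([DHM], [M]).

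Our proof combines a relative minimal model, as in the proof of inversion of adjunction in [BCHM], with a duality argument of the kind used by Elkik [E]. We pull the free resolution of $\Cal O_Y$ back to the minimal model. It need not remain exact, but its dual still bounds the canonical divisor of the strict transform of $Y$. Since all the differentials vanish over $x$, the terms can be twisted by increasing multiples of an exceptional divisor, and this gives (2).

When $K_X$ is not $\Bbb Q$-Cartier, the strict transform of $Y$ might miss every exceptional divisor of the model. The main point is therefore the case of equality in the above bound. There the dual complex splits, which forces the strict transform to be the whole inverse image of $Y$. The same splitting proves (3).

\head 2. Proof of the Main Theorem
\endhead

We choose affine representatives and an embedding $(Y,y) \subset (\Bbb A^N,0)$ with $N > \dim Y$. The graph of $f$ embeds $Y$ in $X \times \Bbb A^N$ with codimension $c = \dim X + N - \dim Y \ge 1$. Let $R$ be the local ring of $X \times \Bbb A^N$ at $y$, and write $\Cal O_{Y,y} = R/I$. Since the projection to $X$ is smooth, $R/I$ has finite projective dimension $p$ over $R$. By the Auslander--Buchsbaum formula, $p = \depth R - \depth R/I$. Thus $f$ is Cohen--Macaulay if and only if $p = c$.

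\proclaim{Lemma 1}
Assume that $Y$ is normal. Then $R$ is normal, and $R_{\frak q}$ is regular for every prime $\frak q \supset I$ such that $(R/I)_{\frak q}$ is regular. If $Y$ is Cohen--Macaulay, then so are $f$ and $R$.
\endproclaim

\demo{Proof}
If $(R/I)_{\frak q}$ is regular, then its residue field has finite projective dimension over $R_{\frak q}$, so $R_{\frak q}$ is regular. Taking $\frak q = I$, we get $p \ge c$. If $Y$ is Cohen--Macaulay, then $p = \depth R - \dim Y \le c$, which proves the last assertion.

Let $\frak p$ be a prime with $\depth R_{\frak p} \le 1$, and let $\frak q$ be minimal over $\frak p + I$. The intersection theorem of [PS1] says that $\dim M_2 \le \operatorname{pd} M_1$ whenever $M_1 \otimes M_2$ is nonzero and of finite length. Hence
$$
\align
\dim (R/\frak p)_{\frak q}
&\le \depth R_{\frak q} - \depth (R/I)_{\frak q} \\
&\le \depth R_{\frak p} + \dim (R/\frak p)_{\frak q} - \depth (R/I)_{\frak q}.
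\endalign
$$
The normal ring $(R/I)_{\frak q}$ therefore has depth at most $1$, and is regular. So $R_{\frak q}$ and $R_{\frak p}$ are regular, and Serre's criterion applies.
\hfill $\square$
\enddemo

Assertions (1) and (3) for $X$ follow from those for $X \times \Bbb A^N$. Unless otherwise stated, we now write $X$ for a normal affine neighborhood of $y$ in $X \times \Bbb A^N$. Until the proof of the Main Theorem we assume only that $Y \subset X$ is a normal subvariety of codimension $c$ with a free resolution
$$
0 \to P_c \to \dots \to P_1 \to P_0 = \Cal O_X \to \Cal O_Y \to 0
$$
which is minimal at $y$. Let $\frak e$ be the ideal generated by the entries of all the differentials. Then $I \subset \frak e \subset \frak m_y$, and $\frak e = I$ for a Koszul complex.

Let $\eta$ be the generic point of $Y$. We fix rational top forms $\theta_X$ and $\theta_Y$ which generate $\omega_X$ and $\omega_Y$ at $\eta$. The canonical divisors of all birational models will be the divisors of these forms, and sections of divisorial sheaves will be regarded as rational functions. By Lemma 1, $X$ is smooth at the codimension $1$ points of $Y$, so the Weil divisor $K_X\vert_Y$ is defined.

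By [BCHM], a normal variety $T$ has a {\it canonical model} $T' \to T$, the relative canonical model of any resolution. It is canonical in Reid's sense, $K_{T'}$ is relatively ample, and $T' \to T$ is an isomorphism over the smooth locus.

\proclaim{Lemma 2}
Let $h: T' \to T$ be a projective birational morphism of normal varieties, with $T$ affine.

(1) If $L$ is an ample $\Bbb Q$-divisor on $T'$ and $F$ is an $h$-exceptional prime divisor, then there exist $m > 0$ and $\psi \in H^0(T, mh_*L)$ with $\ord_F\psi = - m\mult_FL - 1$.

(2) Let $h$ be the canonical model. Then $a(F;T) < 0$ for every $h$-exceptional prime divisor $F$. If $h$ is small, then $T$ and $T'$ have the same discrepancies. Thus $T$ is canonical if and only if $h$ is small.
\endproclaim

\demo{Proof}
The sheaf $\Cal O_{T'}(mL + F)$ is globally generated for large and divisible $m$. This gives (1), and for $L = K_{T'}$ the first assertion of (2). If $h$ is small, then $H^0(T, mK_T) = H^0(T', mK_{T'})$, and these sections generate $\Cal O_{T'}(mK_{T'})$ for sufficiently divisible $m$.
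\hfill $\square$
\enddemo

\definition{Definition 3}
Put $\omega_{Y/X} = \operatorname{Coker}(P_{c-1}^* \to P_c^*) = \Cal Ext^c(\Cal O_Y, \Cal O_X)$. On the smooth locus of $Y$ this is $\omega_Y \otimes \omega_X^{-1}$. The forms $\theta_X$ and $\theta_Y$ therefore define a map $\omega_{Y/X} \to \Bbb C(Y)$. Its image is a fractional ideal
$$
\frak w \subset \Cal O_Y(K_Y - K_X\vert_Y),
$$
with equality in codimension $1$.

A {\it model} is a projective birational morphism $g: X' \to X$ which is an isomorphism over a neighborhood of $\eta$, such that $K_{X'}$ is $\Bbb Q$-Cartier and $X'$ is log terminal. We denote by $V$ the normalization of the strict transform of $Y$, and by $\nu: V \to X'$ the induced finite morphism. We put
$$
W = - \sum_F \ord_F(\frak w)F,
$$
where $F$ runs over the prime divisors on $V$.
\enddefinition

If $w \in \frak w$ and $0 \ne \psi \in H^0(Y, mK_X\vert_Y)$, then $w^m\psi \in H^0(Y, mK_Y)$. Hence every prime divisor $F$ on $V$ satisfies
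$$
a(F;Y) \le \mult_F(K_V - W) + \frac 1m \ord_F\psi. \tag 2.1
$$

\proclaim{Lemma 4}
Let $g: X' \to X$ be a model.

(1) Let $D$ and $M$ be $\Bbb Q$-Cartier Weil divisors on $X'$ whose supports do not contain $\nu(V)$, and assume that $\frak e\Cal O_{X'} \subset \Cal O_{X'}(-M)$. Then
$$
K_V + \lceil \nu^*D \rceil \le W + \nu^*(K_{X'} + D - cM).
$$
In particular, $K_V \le \lfloor W + \nu^*K_{X'} \rfloor$.

(2) If $K_V = \lfloor W + \nu^*K_{X'} \rfloor$, then $\nu$ is an isomorphism onto the scheme $Y \times_X X'$.
\endproclaim

\demo{Proof}
For every $\Bbb Q$-Cartier Weil divisor $B$ on $X'$, the sheaf $\Cal O_{X'}(B)$ is Cohen--Macaulay ([KM, 5.25]). Therefore the functor $\Bbb D = R\Cal Hom(-, \omega_{X'})[c]$ sends it to $\Cal O_{X'}(K_{X'} - B)[c]$. For a coherent sheaf $\Cal N$ on $V$, duality for $\nu$ shows that $\Bbb D(\nu_*\Cal N)$ has no cohomology in negative degrees and that
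$$
\Cal H^0(\Bbb D(\nu_*\Cal N)) = \nu_*\Cal Hom(\Cal N, \omega_V). \tag 2.2
$$
If the support of $B$ does not contain $\nu(V)$, then restriction of functions maps $\Cal O_{X'}(B)$ to $\nu_*\Cal O_V(\lfloor \nu^*B \rfloor)$.

(1) By the assumption on $M$, the matrices of $P_\bullet$ define a complex $\Cal G$ with the term
$$
\Cal G_i = g^*P_i \otimes \Cal O_{X'}(iM - D)
$$
in degree $-i$. The restriction map $\Cal G_0 \to \nu_*\Cal O_V(- \lceil \nu^*D \rceil)$ kills the image of $\Cal G_1$, because it does so at $\eta$. We obtain a morphism $\Cal G \to \nu_*\Cal O_V(- \lceil \nu^*D \rceil)$. Applying $\Bbb D$ and using (2.2), we get a morphism in the derived category
$$
\alpha: \nu_*\Cal O_V(K_V + \lceil \nu^*D \rceil) \to \Bbb D(\Cal G).
$$
At $\eta$ it is the usual isomorphism $\omega_Y \simeq \omega_{Y/X} \otimes \omega_X$.

The complex $\Bbb D(\Cal G)$ has its terms in degrees $-c, \dots, 0$, and the term of degree $0$ is $g^*P_c^* \otimes \Cal O_{X'}(K_{X'} + D - cM)$. Passing to the stalk at $\eta$ maps $\Cal H^0(\Bbb D(\Cal G))$ to $\Bbb C(Y)$. The image is generated by the products of elements of $\frak w$ with restrictions of local sections of $\Cal O_{X'}(K_{X'} + D - cM)$. Thus we have
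$$
\beta: \Bbb D(\Cal G) \to \Cal H^0(\Bbb D(\Cal G))
\to \nu_*\Cal O_V(\lfloor W + \nu^*(K_{X'} + D - cM) \rfloor).
$$
The composite $\beta\alpha$ is the identity of $\Bbb C(Y)$ at $\eta$. It is therefore an inclusion of divisorial sheaves, which is the desired inequality.

(2) Take $D = M = 0$, so that $\Cal G = g^*P_\bullet$. By assumption $\beta\alpha$ is an isomorphism, so $\nu_*\omega_V$ is a direct summand of $\Bbb D(\Cal G)$. We apply $\Bbb D$ again and take $\Cal H^0$. By (2.2), $\nu_*\Cal O_V$ is a direct summand of
$$
\Cal H^0(\Cal G) = \Cal O_{Y \times_X X'}.
$$
The scheme $Y \times_X X'$ is connected, because $g$ has connected fibers. Hence its structure sheaf is indecomposable, and is isomorphic to $\nu_*\Cal O_V$ as a module. In particular the algebra $\nu_*\Cal O_V$ is locally a cyclic module, so $\nu$ is a closed embedding. Comparing annihilators, we see that its image is $Y \times_X X'$.
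\hfill $\square$
\enddemo

In the next statement, divisors over a variety include the divisors on it.

\proclaim{Theorem 5}
Let $\frak a \subset \Cal O_X$ be an ideal with $\frak a\Cal O_Y \ne 0$, let $t \ge 0$ be rational, and let $0 < \epsilon \le 1$. Assume that
$$
a(F;Y) + 1 - t\ord_F(\frak a\Cal O_Y) \ge \epsilon
$$
for every prime divisor $F$ over $Y$. Then
$$
a(E;X) + 1 - t\ord_E(\frak a) - c\ord_E(\frak e) \ge \epsilon
$$
for every prime divisor $E$ over $X$ whose center meets $Y$ and does not contain $Y$.
\endproclaim

\demo{Proof}
Suppose that $E$ violates the inequality. We choose a rational number $b$ with $1 - \epsilon < b < 1$ and
$$
a(E;X) - t\ord_E(\frak a) - c\ord_E(\frak e) < - b. \tag 2.3
$$
Take a function which vanishes on the center of $E$ but not on $Y$, and enlarge $\frak e$ by a high power of it. This does not change $\ord_E(\frak e)$. The zero set of $\frak e$ is now a proper subset of $Y$, so it has codimension at least $2$ in $X$.

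Let $\mu: \tilde X \to X$ be a projective log resolution of $\frak a$ and $\frak e$ on which $E$ appears, and which is an isomorphism near $\eta$. Write $\frak a\Cal O_{\tilde X} = \Cal O_{\tilde X}(- \tilde A)$ and $\frak e\Cal O_{\tilde X} = \Cal O_{\tilde X}(- \tilde M)$. The divisor $\tilde M$ is exceptional. Let $\tilde D$ be the reduced sum of all prime divisors which are exceptional or have coefficient greater than $b$ in $t\tilde A$. Let $\tilde B$ have coefficient $b$ along the components of $\tilde D$, and agree with $t\tilde A$ elsewhere. Put
$$
\tilde L = K_{\tilde X} + \tilde B - t\tilde A - c\tilde M.
$$
Then $\mu_*\tilde L \le K_X$, and $\tilde L = K_{\tilde X}$ outside $\tilde D$.

Since $- \tilde A$ and $- \tilde M$ are free, there is an effective $H \sim_{\Bbb Q} - t\tilde A - c\tilde M$ such that $(\tilde X, \tilde B + H)$ is klt. As $\mu$ is birational, a minimal model program with scaling for this pair over $X$ ends with a $\Bbb Q$-factorial klt pair whose log canonical divisor is relatively semiample ([BCHM, 1.4.2, 3.9.2]). The program does nothing over the open set where $\mu$ is an isomorphism, so its result $g: X' \to X$ is a model. We denote the push-forwards to $X'$ by $A, B, D, L, M$. For sufficiently divisible $m$, the divisor $mL$ is free and
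$$
g_*\Cal O_{X'}(mL) = \mu_*\Cal O_{\tilde X}(m\tilde L)
\subset \Cal O_X(mK_X). \tag 2.4
$$

We first show that $D$ meets $g^{-1}(Y)$. Otherwise, over a neighborhood of $Y$, the morphism $g$ is small and $L = K_{X'}$. There the inclusion in (2.4) is an equality. This neighborhood meets the center of $E$, so
$$
a(E;X) \ge \mult_E(K_{\tilde X} - \tilde L)
\ge - b + t\ord_E(\frak a) + c\ord_E(\frak e),
$$
contrary to (2.3).

Next we find a prime divisor $F$ on $V$ such that
$$
\mult_F(W + \nu^*(K_{X'} + B - cM) - K_V) \ge b. \tag 2.5
$$
If $D$ meets $\nu(V)$, let $F$ be a component of $\nu^*D$, with coefficient $e > 0$. By Lemma 4 (1) and $B \ge bD$, the left hand side of (2.5) is at least
$$
\lceil e \rceil - e + be \ge b\lceil e \rceil \ge b.
$$
If $D$ does not meet $\nu(V)$, then $\nu(V) \ne g^{-1}(Y)$. By Lemma 4 (2), some $F$ has coefficient at least $1$ in $W + \nu^*K_{X'} - K_V$. In this case $\nu^*M = 0$ and $\nu^*B \ge 0$, so (2.5) holds again.

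Finally, choose $\phi \in H^0(X', mL)$ which generates $\Cal O_{X'}(mL)$ at the generic point of $\nu(F)$. By (2.4), its restriction $\psi$ to $Y$ belongs to $H^0(Y, mK_X\vert_Y)$, and $\ord_F\psi = - m\mult_F\nu^*L$. By (2.1) and (2.5),
$$
a(F;Y) \le \mult_F(K_V - W - \nu^*L) \le - b + t\mult_F\nu^*A
\le - b + t\ord_F(\frak a\Cal O_Y).
$$
The last step uses $\frak a\Cal O_{X'} \subset \Cal O_{X'}(-A)$. Since $1 - b < \epsilon$, this contradicts the hypothesis.
\hfill $\square$
\enddemo

\demo{Proof of Main Theorem}
(1) Normality was proved in Lemma 1. If the center of $E$ contains $Y$, then it meets the smooth locus of $X$, and $a(E;X) \ge 0$. For the other divisors whose centers meet $Y$, the same inequality follows from Theorem 5 with $t = 0$ and $\epsilon = 1$. Let $g: X' \to X$ be the canonical model. By Lemma 2, the images of its exceptional divisors miss $Y$. After shrinking $X$, the morphism $g$ is small and $X$ is canonical.

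Assume that $Y$ is terminal, and let $\frak a$ be the ideal of the singular locus of $X$. The canonical model of $Y$ is small and terminal. By Lemma 1, the zero set of $\frak a$ on it has codimension at least $2$. A log resolution then shows that the hypothesis of Theorem 5 holds with $\epsilon = 1$ and some $t > 0$. Hence $a(E;X) > 0$ for every exceptional $E$ whose center meets $Y$. There are only finitely many exceptional divisors of discrepancy $0$ over $X'$, so $X$ is terminal near $y$.

(2) Here we return to the original $X$. Let $E$ be a divisor on a resolution $\tilde X$ with center $x$, and let $k = \ord_E(\frak m_x)$. The weighted blowing up of $\tilde X \times \Bbb A^N$ at the generic point of $E \times \{0\}$, with weights $(1, k, \dots, k)$, gives a divisor $E_1$ with center $y = (x,0)$. We have
$$
\ord_{E_1}(\frak m_y) = k, \qquad
a(E_1; X \times \Bbb A^N) = a(E;X) + Nk. \tag 2.6
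$$
Since $\frak e \subset \frak m_y$, Theorem 5 gives $a(E;X) + Nk \ge ck$. This is the assertion, because $c - N = \dim X - \dim Y$.

(3) We apply Definition 3 to the canonical model $g$ of the ambient space. The divisor $\nu^*K_{X'}$ is ample, and its push-forward to $Y$ is $K_X\vert_Y$. If a prime divisor $F$ on $V$ were exceptional over $Y$, then Lemma 2 (1), (2.1) and Lemma 4 (1) would give
$$
a(F;Y) \le \mult_F(K_V - W - \nu^*K_{X'}) - \frac 1m < 0.
$$
Hence $V \to Y$ is small. It follows that $K_V = W + \nu^*K_{X'}$, since this holds at the codimension $1$ points of $Y$. By Lemma 4 (2),
$$
V = Y \times_X X'. \tag 2.7
$$

For $m \ge 0$, consider the complex $g^*P_\bullet \otimes \Cal O_{X'}(mK_{X'})$. It has length $c$ and its terms are maximal Cohen--Macaulay. By (2.7), it is exact outside a subset of codimension $c$. By the acyclicity lemma ([PS1]) it resolves a sheaf $\Cal N_m$, which is maximal Cohen--Macaulay on $V$ by a depth count. Thus $\Cal N_m$ is reflexive, and it agrees with $\Cal O_Y(mK_X\vert_Y)$ in codimension $1$. Since $V \to Y$ is small, $g_*\Cal N_m = \Cal O_Y(mK_X\vert_Y)$.

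For $m \ge 1$, the vanishing theorem ([KMM, 1-2-5, 1-2-6]) and the smallness of $g$ give $Rg_*\Cal O_{X'}(mK_{X'}) = \Cal O_X(mK_X)$. By the projection formula,
$$
P_\bullet \otimes \Cal O_X(mK_X) \simeq Rg_*\Cal N_m.
$$
The right hand side has no cohomology in negative degrees, so the higher Tor sheaves vanish. In degree $0$ we obtain the required isomorphism. In particular, $\Cal O_X(mK_X)$ and $\Cal O_Y(mK_X\vert_Y)$ have the same minimal number of generators at $y$, which proves the last assertion.
\hfill $\square$
\enddemo

Let $\lct(\frak m_x)$ be the infimum of $(a(E;X) + 1)/\ord_E(\frak m_x)$ over the prime divisors $E$ with center $x$.

\proclaim{Corollary 6}
Let $f: (Y,y) \to (X,x)$ be a morphism of finite Tor-dimension between germs of varieties of positive dimension. Assume that $K_Y$ is $\Bbb Q$-Cartier and that $a(F;Y) \ge \epsilon - 1$ for all $F$ over $Y$, where $0 < \epsilon \le 1$. Then $a(E;X) \ge \epsilon - 1$ for all $E$ whose center contains $x$, and
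$$
\dim X - \lct(\frak m_x) \le \dim Y - \lct(\frak m_y).
$$
\endproclaim

\demo{Proof}
The variety $Y$ is log terminal, hence Cohen--Macaulay. For the first assertion, apply Theorem 5 with $t = 0$ to $E \times \Bbb A^1 \times \dots \times \Bbb A^1$. A center containing $Y$ meets the smooth locus and causes no difficulty. For the second, let $\frak a$ be the ideal of $y$ in $X \times \Bbb A^N$, and take a rational $t$ with $0 \le t < \lct(\frak m_y)$. The hypothesis of Theorem 5 holds with some positive number in place of $\epsilon$. By (2.6), $a(E;X) + 1 > (t + c - N)\ord_E(\frak m_x)$ for every $E$ with center $x$.
\hfill $\square$
\enddemo

It remains to ask when $K_X$ is $\Bbb Q$-Cartier. We need a lemma on graded rings. Its use of Hilbert series follows Peskine and Szpiro [PS2].

\proclaim{Lemma 7}
Let $S = \bigoplus_{i \ge 0} S_i$ be a finitely generated normal Cohen--Macaulay domain with $S_0 = \Bbb C$ and $\dim S \ge 3$. Let $C$ and $C'$ be graded reflexive modules of rank $1$ which are invertible in codimension $2$. Assume that $\Tor_i^S(C,C') = 0$ for $i > 0$, and that $C \otimes C'$ is reflexive and has finite order in $\operatorname{Cl}(S)$. Then $C$ has finite order in $\operatorname{Cl}(S)$.
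\endproclaim

\demo{Proof}
Take a general system of parameters of a sufficiently divisible degree $\ell$, and adjoin their $\ell$-th roots. The new ring is free over $S$, and is normal by Bertini's theorem and Serre's criterion. The hypotheses are preserved, and the conclusion descends by taking norms. We may thus assume that $S$ has a system of parameters of degree $1$. Then $H = \Cal O(1)$ is an ample and free line bundle on $T = \operatorname{Proj} S$, and $\operatorname{Cl}(S) = \operatorname{Cl}(T)/\Bbb ZH$.

After shifting degrees, $C$ and $C'$ are the ideals $J$ and $J'$ of nonzero effective divisors $D$ and $D'$ on $T$ without common components. Since $J \otimes J'$ is reflexive, we have $J \otimes J' = JJ' = J \cap J'$. It follows that $\Tor_i^S(S/J, S/J') = 0$ for all $i > 0$. A graded free resolution of $S/J$ now gives the identity of Hilbert series
$$
h_{S/J}(u)\,h_{S/J'}(u) = h_S(u)\,h_{S/(J+J')}(u).
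$$

Let $\Sigma \subset T$ be a surface cut out by general members of $\vert H \vert$. It is normal, and $D$ and $D'$ are Cartier along it. Comparing the leading terms at $u = 1$, we obtain on $\Sigma$
$$
(D \cdot H)(D' \cdot H) = (H^2)(D \cdot D').
$$
As $D + D'$ is $\Bbb Q$-linearly equivalent to a multiple of $H$, this reads $(D \cdot H)^2 = (H^2)(D^2)$. By the Hodge index theorem, $(D - qH)\vert_\Sigma$ is numerically trivial for some $q \in \Bbb Q$. Since $S$ is Cohen--Macaulay, $H^1(\Sigma, \Cal O_\Sigma) = 0$, and so $(D - qH)\vert_\Sigma \sim_{\Bbb Q} 0$.

By [RS, Theorem 1], the class group of a normal projective variety of dimension at least $3$ injects into that of a general member of an ample free linear system. Therefore $D \sim_{\Bbb Q} qH$ on $T$.
\hfill $\square$
\enddemo

\proclaim{Theorem 8}
Let $f: (Y,y) \to (X,x)$ be a morphism of finite Tor-dimension between germs of varieties of positive dimension, and assume that $Y$ is canonical in Reid's sense. Then $X$ is canonical in Reid's sense in each of the following cases.

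(a) $K_Y - f^*K_X$ is $\Bbb Q$-Cartier. For example, $Y$ is $\Bbb Q$-factorial, or $f$ is a regular embedding.

(b) $f$ is flat.

(c) $\dim Y \le 3$.

(d) $\Cal O_{Y,y}$ is the quotient by a regular sequence of the local ring at the vertex of a finitely generated graded domain $S = \bigoplus_{i \ge 0} S_i$ with $S_0 = \Bbb C$. The sequence may be empty, and neither it nor $f$ need respect the grading.
\endproclaim

\demo{Proof}
By the Main Theorem, it suffices to show that either $K_X$ or $f^*K_X$ is $\Bbb Q$-Cartier. This settles (a).

(b) We work with the original $X$, and may assume that $\dim X \ge 2$. Cut $Y$ by $\dim Y - \dim X$ general hyperplanes through $y$. The fiber of $f$ is Cohen--Macaulay, so the resulting germ $Y_1$ is flat and quasi-finite over $X$. It is normal by Bertini's theorem and Serre's criterion, and $K_{Y_1}$ is $\Bbb Q$-Cartier by adjunction.

After passing to \'etale neighborhoods, we have a finite flat morphism $\pi: Y_1 \to X$ with $\pi^{-1}(x) = \{y\}$. The Hurwitz formula gives
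$$
\pi_*K_{Y_1} \sim (\deg \pi)K_X + \Delta.
$$
Here $\Delta$ is the discriminant of the locally free algebra $\pi_*\Cal O_{Y_1}$, so it is Cartier. The left hand side is $\Bbb Q$-Cartier by taking norms. Hence so is $K_X$.

(c) We use the embedding $Y \subset X$ and the notation of the proof of (3). If $g^{-1}(y)$ is finite, then $g$ is an isomorphism near $y$ and we are done. Otherwise $V$ contains a curve over $y$, by (2.7). Being small over $Y$, the variety $V$ is canonical in Reid's sense. It is therefore Gorenstein in codimension $2$, and so at some point over $y$.

Since $g^*P_\bullet$ resolves $\Cal O_V$, we have $\omega_V = g^*\omega_{Y/X} \otimes \omega_{X'}$. Thus $\omega_{Y/X}$ is cyclic at $y$. Hence $\frak w$ is principal, and we are in case (a).

(d) We may assume that $\dim Y \ge 4$. By (a), applied to $Y \subset \operatorname{Spec} S$, the ring $S$ is canonical in Reid's sense. In particular it is Cohen--Macaulay, and Gorenstein in codimension $2$.

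For the embedding $Y \subset X$, put $C = \omega_X \otimes \Cal O_Y$ and $C' = \omega_{Y/X}$. Since $X$ is Cohen--Macaulay, $C' = \RHom_X(\Cal O_Y, \Cal O_X)[c]$. By (3), $C = \omega_X \otimes^L \Cal O_Y = \Cal O_Y(K_X\vert_Y)$. As $\Cal O_Y$ is a perfect complex on $X$, we obtain
$$
\align
&\RHom_Y(C,C) = \RHom_X(\omega_X, \omega_X \otimes^L \Cal O_Y) = \Cal O_Y, \\
&\RHom_Y(C',C') = \RHom_X(C', \Cal O_X)[c] = \Cal O_Y, \\
&C \otimes^L_Y C' = \omega_X \otimes^L_X C' = \omega_Y.
\endalign
$$
Both modules are maximal Cohen--Macaulay on $Y$, since they have resolutions of length $c$ by maximal Cohen--Macaulay modules on $X$.

A finite module $Q$ over a quotient of a complete local ring by a regular sequence lifts to that ring if $\Ext^2(Q,Q) = 0$ ([ADS, 1.7]). So the completions of $C$ and $C'$ lift to maximal Cohen--Macaulay $\hat S$-modules $\tilde C$ and $\tilde C'$. By Nakayama's lemma, neither has higher self-extensions, and $\tilde C \otimes^L \tilde C'$ is a module lifting the canonical module. Hence $\tilde C \otimes^L \tilde C' \simeq \omega_{\hat S}$. In particular, $\tilde C$ and $\tilde C'$ have rank $1$ and are invertible in codimension $2$.

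These lifts are completions of graded modules. Indeed, let $\partial$ be the Euler derivation of $S$. Since $\Ext^1(\tilde C, \tilde C) = 0$, the first order deformation of $\tilde C$ induced by $\partial$ is trivial. So there is a linear operator $\nabla$ on $\tilde C$ with $\nabla(sv) = \partial(s)v + s\nabla(v)$. Its generalized eigenspaces on the finite dimensional quotients $\tilde C/S_+^j\tilde C$ stabilize as $j$ grows. Their direct sum is a finite $\Bbb C$-graded $S$-module with completion $\tilde C$. The degrees lie in one coset of $\Bbb Z$, because $\tilde C$ is indecomposable. The same argument applies to $\tilde C'$.

By Lemma 7, some reflexive power of $\tilde C$ is free. The module $\tilde C$ is invertible at the codimension $1$ points of $\operatorname{Spec}\hat{\Cal O}_{Y,y}$, so the same reflexive power of $C$ is free. Thus $K_X\vert_Y$ is $\Bbb Q$-Cartier.
\hfill $\square$
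\enddemo

\Refs
\widestnumber\key{BCHM}

\ref\key ADS \by M. Auslander, S. Ding and \O. Solberg
\paper Liftings and weak liftings of modules
\jour J. Algebra \vol 156 \yr 1993 \pages 273--317 \endref

\ref\key AFH \by L. L. Avramov, H.-B. Foxby and S. Halperin
\paper Descent and ascent of local properties along homomorphisms of finite flat dimension
\jour J. Pure Appl. Algebra \vol 38 \yr 1985 \pages 167--185 \endref

\ref\key BCHM \by C. Birkar, P. Cascini, C. D. Hacon and J. McKernan
\paper Existence of minimal models for varieties of log general type
\jour J. Amer. Math. Soc. \vol 23 \yr 2010 \pages 405--468 \endref

\ref\key dFH \by T. de Fernex and C. D. Hacon
\paper Singularities on normal varieties
\jour Compos. Math. \vol 145 \yr 2009 \pages 393--414 \endref

\ref\key DHM \by S. P. Dutta, M. Hochster and J. E. McLaughlin
\paper Modules of finite projective dimension with negative intersection multiplicities
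\jour Invent. Math. \vol 79 \yr 1985 \pages 253--291 \endref

\ref\key E \by R. Elkik
\paper Singularit\'es rationnelles et d\'eformations
\jour Invent. Math. \vol 47 \yr 1978 \pages 139--147 \endref

\ref\key GNS \by Y. Gongyo, Y. Nakamura and K. Shibata
\paper Lower semi-continuity of minimal log discrepancies implies precise inversion of adjunction for dlt pairs
\paperinfo arXiv:2612.20564 \endref

\ref\key K1 \by Y. Kawamata
\paper Deformations of canonical singularities
\jour J. Amer. Math. Soc. \vol 12 \yr 1999 \pages 85--92 \endref

\ref\key K2 \by Y. Kawamata
\paper On the extension problem of pluricanonical forms
\paperinfo arXiv:math/9809091 \endref

\ref\key KMM \by Y. Kawamata, K. Matsuda and K. Matsuki
\paper Introduction to the minimal model problem
\jour Adv. Stud. Pure Math. \vol 10 \yr 1987 \pages 283--360 \endref

\ref\key KM \by J. Koll\'ar and S. Mori
\book Birational geometry of algebraic varieties
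\publ Cambridge Univ. Press \yr 1998 \endref

\ref\key L \by A. Landi
\paper Minimal log discrepancies are lower semicontinuous and bounded
\paperinfo arXiv:2611.30971 \endref

\ref\key M \by L. Ma
\paper Counterexamples to Peskine--Szpiro's conjectures on modules of finite projective dimension
\paperinfo arXiv:2608.24018 \endref

\ref\key N \by N. Nakayama
\book Zariski-decomposition and abundance
\bookinfo MSJ Memoirs 14 \yr 2004 \endref

\ref\key PS1 \by C. Peskine and L. Szpiro
\paper Dimension projective finie et cohomologie locale
\jour Publ. Math. IH\'ES \vol 42 \yr 1973 \pages 47--119 \endref

\ref\key PS2 \by C. Peskine and L. Szpiro
\paper Syzygies et multiplicit\'es
\jour C. R. Acad. Sci. Paris S\'er. A \vol 278 \yr 1974 \pages 1421--1424 \endref

\ref\key RS \by G. V. Ravindra and V. Srinivas
\paper The Grothendieck--Lefschetz theorem for normal projective varieties
\jour J. Algebraic Geom. \vol 15 \yr 2006 \pages 563--590 \endref

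\ref\key SS \by S. Sather-Wagstaff and S. Spiroff
\paper Maps on divisor class groups induced by ring homomorphisms of finite flat dimension
\paperinfo arXiv:0810.2810 \endref

\ref\key ST \by K. Sato and S. Takagi
\paper Deformations of log terminal and semi log canonical singularities
\paperinfo arXiv:2204.04400 \endref

\endRefs

\enddocument
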